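# Exact Sectors of the Correspondence between Stress-Tensor Deformations and the Ricci Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quadratic stress-tensor deformation moves any solution of the Einstein equations in the direction of the Ricci flow, but the two evolutions generally separate at finite coupling. We determine when they do not. In four dimensions we classify locally all exact configurations with stress tensor of Hawking–Ellis type I or II, and hence all those obeying the null energy condition. No symmetry is assumed. Besides Einstein spaces, there are a class of pure-radiation waves, three families of Kundt metrics with two double Ricci eigenvalues, and explicit geometries built from Kasner exponents. Among non-null Einstein–Maxwell solutions, only Bertotti–Robinson and the gravitational waves on it are exact. Above four dimensions the deforming operator must vanish on every exact configuration. A perfect fluid other than a cosmological constant can be exact only in ten dimensions, where the cosmology with scale factor $t^{1/3}$ is an example.

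## 1 Introduction

The Ricci flow [1],
$$\dot g_{ab}=-2R_{ab},\tag{1.1}$$
is parabolic in Riemannian signature. For Lorentzian metrics it is not, and constructions of explicit solutions are correspondingly valuable.

One such construction comes from $T\overline T$-like deformations [2], which can be described by an auxiliary evolution of the metric [3]. Its relation to (1.1) was discussed in Ref. [4] and made precise by Morone and Tateo [5]. They showed that the operator
$$\mathcal O=\frac12\Big[\operatorname{tr}\mathbf T^2-\frac{(\operatorname{tr}\mathbf T)^2}{d-2}\Big]\tag{1.2}$$
generates (1.1) wherever the Einstein equations $\mathbf G=-\mathbf T$ hold, and that preserving these equations imposes an infinite hierarchy of conditions on the initial metric. They computed the first condition, found that Reissner–Nordström and a radiation cosmology are obstructed, and proved that Bertotti–Robinson is exact. They also restored compatibility by adding curvature terms to (1.2). That completion is no longer algebraic and relies on an existence and uniqueness assumption. The determination of the geometries for which (1.2) itself is exact was left open.

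In this paper we solve that problem in four dimensions for stress tensors of Hawking–Ellis types I and II. The other two types violate the null energy condition [6]. We do not proceed order by order. Instead, we continue the closed form of the deformed metric to complex coupling and compare the branch points and poles of its curvature with those allowed by the Einstein equations.

Several ingredients are known. The deformed metric was integrated in Ref. [7], and it is a geodesic of a DeWitt metric [8]. The growth of scalar curvature along such geodesics was studied, in Riemannian signature, in Ref. [9], and a related device appears in Section 3.1. Some of the geometries we find have also appeared in other settings, as indicated below. The new results are their exactness, the completeness of the list, and the statements in higher dimensions.

The paper is organised as follows. Section 2 integrates the flow and states the classification. Section 3 constrains the Ricci spectrum. Sections 4, 5 and 6 treat the three possible non-Einstein cases. Section 7 contains applications and the results for $d>4$, and Section 8 concludes. Appendix A collects the curvature formulae.

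## 2 Flows in the space of metrics

### 2.1 Integration of the characteristic system

We use the conventions of Ref. [5]. In terms of $\mathbf P=-\mathbf T+\operatorname{tr}\mathbf T/(d-2)$, its characteristic equations are
$$\dot g=-2g\mathbf P,\qquad \dot{\mathbf P}=(\operatorname{tr}\mathbf P)\,\mathbf P+\frac{2\mathcal O}{d-2},\qquad \mathcal O=\frac12\operatorname{tr}\mathbf P^2-\frac14(\operatorname{tr}\mathbf P)^2.\tag{2.1}$$
Let $g$ be a smooth Lorentzian seed metric, with Ricci endomorphism $\mathbf R=\mathbf P(0)$, trace $R$ and traceless part $\mathbf E$. Substitution shows that the solution is
$$g(\tau)=J^{2/d}g\,e^{-2\mu\mathbf E},\qquad \mathbf P(\tau)=\frac{\mathbf E-\dot J/d}{J},\qquad \mathcal O(\tau)=\frac{\mathcal O_0}{J},\tag{2.2}$$
where
$$J=1-R\tau-\frac{d}{d-2}\mathcal O_0\tau^2,\qquad \mu=\int_0^\tau\frac{d\tau'}{J}.$$

We call $g$ **exact** if, at every point,
$$\mathbf R[g(\tau)]=\mathbf P(\tau)\tag{2.3}$$
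for small $\tau$. Both sides are analytic in $\tau$. Exactness is therefore equivalent to the full hierarchy of Ref. [5], and (2.3) persists under analytic continuation in $\tau$. By continuity of the Taylor coefficients, it suffices to check it on a dense set. We shall pass to open dense subsets without further comment, so that algebraic types are locally constant and each function considered is locally either zero or nowhere zero.

In $d=4$ write
$$J=AB,\qquad A=1-a\tau,\qquad B=1-b\tau,\qquad a+b=R,\qquad (a-b)^2=4\operatorname{tr}\mathbf E^2 .$$
In type I, $\mathbf R$ is diagonalisable with real eigenvalues. In type II it has real eigenvalues and one Jordan block of size two, whose eigenvector $k$ is null. In both cases $a$ and $b$ are real, and they differ unless $\mathbf E^2=0$. For $a\ne b$ define
$$\mathbf p=\frac12+\frac{2\mathbf E}{a-b},\qquad z=\frac AB,\qquad \sigma=\log z,\qquad g_z=g\,z^{\mathbf p}.$$
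Then
$$\operatorname{tr}\mathbf p=\operatorname{tr}\mathbf p^2=2,\qquad g(\tau)=B\,g_z,\qquad \mathbf P(\tau)=\frac{a\,\mathbf p}{2A}+\frac{b\,(1-\mathbf p)}{2B}.\tag{2.4}$$
We call the eigenvalues $p_i$ of $\mathbf p$ the exponents, and denote its nilpotent part by $N$. Exchanging $a$ and $b$ replaces $\mathbf p$ by $1-\mathbf p$.

If $b$ is constant, $B$ is a constant rescaling and (2.3) becomes
$$\mathbf R[g_z]=\frac{a}{2z}\,\mathbf p+\frac b2\,(1-\mathbf p).\tag{2.5}$$
Conversely, if (2.5) holds for some $a\neq b$ and $\mathbf p$ obeying the trace relations, its value at $z=1$ identifies these data with those of the seed, which is then exact.

### 2.2 The exact sectors in four dimensions

Our main result is the following.

**Classification.** *A smooth four-dimensional Lorentzian metric with stress tensor of type I or II is exact if and only if, near each point of an open dense set, it belongs to one of the four classes below.*

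**(E) Einstein spaces.**

**(N) Pure radiation.** $R$ is constant, $\mathbf E^2=0\ne\mathbf E$, and
$$\Box E_{ab}+2R_{acbd}E^{cd}=\tfrac12RE_{ab}.\tag{2.6}$$

**(W) Two double eigenvalues.** The metric is
$$g=\phi\,(-2\,du\,dv+H\,du^2)+h_{ij}(dy^i-\xi^idu)(dy^j-\xi^jdu),\tag{2.7}$$
where $\phi\neq0$ and $h(u,y)$ is a family of Riemannian two-metrics of fixed constant curvature $s$. Let $\nabla$, $\Delta$ and $\operatorname{div}$ refer to $h$, and put $K=\frac12(\partial_u+\mathcal L_\xi)h$. One requires
$$H_{vv}=1+2s\phi,\qquad \operatorname{tr}K=0,\qquad 2\operatorname{div}K=\nabla H_v,\tag{2.8}$$
and one of the following.

- **(W1)** $\phi=\phi(u)$, $\xi=0$, and some function $\Phi(u,y)$ satisfies $\Delta\Phi=0$, $\Delta H=2s\Phi$ and $(1+2s\phi)\Phi=-2\operatorname{tr}K^2$.
- **(W2)** $h=(dy^1)^2+(dy^2)^2$, $\phi(u,y)$ is affine in $y$, $\xi=-v\nabla\phi$, and $\Delta H=0$.
- **(W3)** $\xi_v=\nabla\phi$, $\Delta H=0$, $\operatorname{tr}K^2=-\nabla\phi\cdot\nabla H$, and $\phi_u+\frac12H\phi_v+\xi\cdot\nabla\phi=0$.

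The Ricci eigenvalues are $s+1/(2\phi)$ and $s$, each double.

**(K) Kasner sectors.** Let $f(x)>0$ solve $f''=\kappa f$ with constant $\kappa\neq0$. The metric is either
$$g=\epsilon_0\,dx^2+\sum_{i=1}^3\epsilon_i f^{2p_i}dy_i^2,\qquad \sum_i p_i=\sum_i p_i^2=1,\quad p_i\ne0,\tag{2.9}$$
with one of the four signs $\epsilon_i$ negative, or
$$g=dx^2+f^{-2/3}dy^2+f^{4/3}(-2\,du\,dv+H\,du^2),\qquad H_v=H_{yy}=L^2H=0,\tag{2.10}$$
where $L=\partial_x^2+(f'/f)\partial_x$.

Each class yields Ricci flows in closed form through (2.2). Einstein spaces satisfy (2.3) because $g(\tau)=(1-R\tau/2)g$. The remaining statements are proved in Sections 3–6.

## 3 Einstein compatibility and spectral rigidity

Let $g$ be exact and $d=4$. The Ricci flow gives $\dot R=\Box R+2\operatorname{tr}\mathbf R^2$, whereas (2.1) gives $\dot R=2\operatorname{tr}\mathbf R^2$. Hence
$$\Box_{g(\tau)}R(\tau)=0\quad\text{for all }\tau.\tag{3.1}$$
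In the rest of this section $a\neq b$.

### 3.1 The exponents are constant

Choose a frame $e_i$ with constant inner products, adapted to the generalised eigenspaces of $\mathbf p$. The frame $\hat e_i=B^{-1/2}z^{-\mathbf p/2}e_i$ has the same inner products for $g(\tau)$. Its structure functions are
$$\hat c_{ijm}=B^{-1/2}z^{(p_m-p_i-p_j)/2}\times(\text{a polynomial in }\sigma\text{ with coefficients rational in }z).\tag{3.2}$$
By (A.1), $R[g(\tau)]$ is a sum of terms $z^{-(p_i+p_j-p_m)}\sigma^n$, $i\neq j$, with rational coefficients.

The functions $z^\omega\sigma^n$, with $\omega$ taken modulo integers, are linearly independent over the rational functions, as their monodromy at $z=0$ shows. Since $R[g(\tau)]=a/A+b/B$ is rational and non-zero,
$$p_i+p_j-p_m\in\mathbb Z\quad\text{for some } i\ne j\text{ and some } m.\tag{3.3}$$
We distinguish the multiplicities of the exponents.

- For $(3,1)$ the exponents are $\frac12\pm(3,-1,-1,-1)/\sqrt{12}$. This contradicts (3.3), so the case does not occur.
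- For $(2,2)$ they are $(1,1,0,0)$.
- For $(2,1,1)$ they lie on a circle centred at $(\frac12,\frac12,\frac12,\frac12)$. Condition (3.3) selects finitely many points on it.
- For $(1,1,1,1)$ the frame is orthonormal, and the coefficient of $\sigma^2$ in the scalar curvature is
$$-\frac1{4B}\sum_m\epsilon_mz^{-p_m}\Big[3(e_mp_m)^2+\sum_{i\ne m}(e_mp_i)^2\Big].$$
It must vanish and the $p_m$ are distinct, so each bracket vanishes.

The exponents are thus locally constant in all cases.

In type II, $g(\tau)$ differs from a metric free of logarithms by a multiple of $\sigma\,k\otimes k$. By (A.2), the coefficient of $\sigma$ in the equation $R_{ab}k^ak^b=0$ gives $|\nabla_kk|^2=0$. Since $\nabla_kk$ is orthogonal to $k$, we conclude that **$k$ is geodesic**.

### 3.2 The roots of the volume polynomial

Equation (3.1) reads
$$\operatorname{div}_g\big(A^{-1-\mathbf p}B^{\mathbf p}\nabla a+A^{1-\mathbf p}B^{\mathbf p-2}\nabla b\big)=0.\tag{3.4}$$
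Suppose that $da\ne0$. Let $p_*$ be the largest exponent whose generalised eigenspace $V$ contains a non-zero component $X$ of $\nabla a$, and let $\tau\to1/a$.

The trace relations give $p_*>-1$ and $|p_i-p_j|\le\sqrt2$. The only term of (3.4) of order $A^{-2-p_*}$, up to logarithms, is therefore proportional to
$$g\big(X,(1+p_*+N)(1-\sigma N)X\big).$$
It follows that $g(X,NX)=g(X,X)=0$. So $V$ is a Lorentzian plane, and it has a null basis $k,l$ with $k(a)=0$ and $l(a)\ne0$. In type II, $k$ is the null eigenvector. The trace relations then give $0\le p_*\le1$, with equality at either end only for multiplicities $(2,2)$.

Assume $p_*<1$, and let $e_2,e_3$ span $V^\perp$. Up to logarithms, the structure functions (3.2) have order at most $A^{-(p_i+p_j-p_m)/2}$. The exceptions are terms in which $\hat e_i$ differentiates $A$, which have order $A^{-1-p_i/2}$ and require $p_i\le p_*$. The largest order is $A^{-1-p_*/2}$. It is reached only by $\hat l(\log A)$ and, when $p_*=0$, by the $V$-part of $[\hat e_2,\hat e_3]$. As computed in Appendix A.2, the leading part of the curvature is
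$$\operatorname{Ric}(\hat l,\hat l)\simeq\tfrac12(1-p_*^2)\big(\hat l\log A\big)^2+\tfrac12\,\hat c_{23l}^{\,2},\tag{3.5}$$
with an error smaller by a positive power of $A$. On the other hand, (2.4) allows only a simple pole.

For $p_*>0$ the first term dominates, which is a contradiction. For $p_*=0$, (3.5) is a non-zero multiple of
$$A^{-2}\big[\tau^2l(a)^2+B^2(w_0+w_1\sigma)^2\big]$$
with real $w_0,w_1$. Its vanishing requires first $w_1=0$ and then $l(a)=0$, again a contradiction. Hence $p_*=1$. The same argument applies to $b$, and we obtain the following.

**Rigidity.** *The functions $a,b$ are constant unless the multiplicities are $(2,2)$. In that case, label them so that $p=1$ on the Lorentzian plane $V$. Then $b$ is constant, and either $a$ is constant or $k(a)=0\neq l(a)$ for a null basis of $V$ as above.*

## 4 Pure radiation

Let $\mathbf E^2=0\neq\mathbf E$, so that $E\propto k\otimes k$ with $k$ null. Here
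$$a=b=R/2,\qquad \mu=\tau/A,\qquad g(\tau)=A\tilde g,\qquad \tilde g=g-2\mu E,$$
and exactness means
$$A\,\mathbf R[g(\tau)]=\tfrac12a+(1+a\mu)\mathbf E.\tag{4.1}$$
The Bianchi identity $\operatorname{div}E=\frac12da$ gives $k(a)=0$. Equation (3.1) then becomes $\operatorname{div}(A^{-1}\nabla a)=0$, so that $\Box a=|\nabla a|^2=0$.

Suppose that $da\neq0$. We may take $k=da$ and $E=\Phi\,k\otimes k$. Then $k$ is geodesic and divergence-free, $k(\Phi)=\frac12$, and $d\mu=\mu^2k$.

By (A.3), $\mathbf R[\tilde g]$ is affine in $\mu$, because the terms containing $d\mu$ cancel. Moreover $\tilde\nabla k=\nabla k-\frac12\mu\,k\otimes k$. With $\omega=\frac12\log A$, the conformal transformation law gives
$$\operatorname{Ric}[g(\tau)]=\operatorname{Ric}[\tilde g]-2(\tilde\nabla d\omega-d\omega\otimes d\omega)=\operatorname{Ric}[\tilde g]+\mu\nabla k+\mu^2k\otimes k .$$
The term in $\mu^2$ contradicts (4.1). Thus $R$ is constant.

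For constant $R$, the Bianchi identity makes $k$ geodesic. By (A.3), both sides of (4.1) are then affine in $\mu$, and they agree at $\mu=0$. Exactness is therefore equivalent to the first-order condition. Comparing (2.1) with the Ricci-flow identity $\dot R^a{}_b=\Box R^a{}_b+2R^a{}_{cbd}R^{cd}$ shows that this condition is (2.6). This establishes class (N).

These metrics are of Kundt type. Indeed, writing $E=\pm k\otimes k$, the trace of (2.6) over the screen space of $k$ is $\sum_{ij}(\nabla_ik_j)^2=0$. This observation is essentially that of Ref. [10].

## 5 Two double eigenvalues

Let $W=V^\perp$, with metric $h$ and projector $\Pi$, and put
$$s=\frac b2,\qquad \phi=\frac1{a-b},\qquad \gamma=\phi^{-1}g|_V,\qquad \rho=z\phi=\phi-\frac{\tau}{B}.$$
Since $b$ is constant, $d\rho=d\phi$. With $\gamma^\sigma=\gamma+\sigma\gamma N$, we have $g_z=\rho\gamma^\sigma+h$, and (2.5) reads
$$\operatorname{Ric}[g_z]=\tfrac12(1+2s\phi)\gamma^\sigma+sh+\tfrac12(1+2s\phi-2s\rho)\,\gamma N.\tag{5.1}$$
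At each point this is an identity in the independent variables $\rho$ and $\sigma$.

### 5.1 Reduction to Kundt form

Normalise $\gamma(k,l)=-1$, and let $e_2,e_3$ be an orthonormal frame of $W$. We extract four consequences of (5.1), using (A.1).

*First*, as $\rho\to\infty$ the $kk$ component grows as $\frac12\rho^2\gamma([e_2,e_3],k)^2$, and similarly for $l$. Both coefficients must vanish, so $W$ is integrable.

*Second*, the Bianchi identity is $\operatorname{div}[(\Pi-N)/\phi]=0$. Recall that $k$ is geodesic if $N\neq0$. The $W$-component then says that the area form of $\gamma$ is invariant along $W$. The $V$-component says that the leaves of $W$ have zero expansion along $k$, and also along $l$ if $N=0$.

*Third*, one of $k,l$ is geodesic. For $N\neq0$ this is known. For $N=0$, the $\rho^0$ part of the $WW$ equation is
$$\operatorname{Ric}[h]_{ij}-2\varkappa_{(i}\varkappa'_{j)}=sh_{ij},\qquad \varkappa_i=\gamma([e_i,k],k),\quad \varkappa_i'=\gamma([e_i,l],l).$$
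Thus $\varkappa_{(i}\varkappa'_{j)}$ is a multiple of $h_{ij}$. A product of two real linear forms is never definite, so $\varkappa=0$ or $\varkappa'=0$.

*Fourth*, the $W$-component $\zeta$ of $[k,l]$ satisfies
$$\zeta=-\nabla\phi,\tag{5.2}$$
where $\nabla$ now acts along $W$. If $\phi$ is constant, this follows from the $\rho^{-2}$ part of the $WW$ equation, which is $-\frac12\zeta_i\zeta_j$. Otherwise $k(\phi)=0\ne l(\phi)$, and the leading term as $\rho\to0$ of $\operatorname{Ric}(\rho^{-1/2}l,e_i)$ is
$$\tfrac12\rho^{-5/2}\,l(\phi)\,(\zeta_i+e_i\phi);\tag{5.3}$$
see Appendix A.2. This component must vanish, which proves (5.2).

The geodesic null direction has no expansion or twist, and the Ricci tensor vanishes on it. By the Raychaudhuri equation it has no shear. It descends, together with the area form of $\gamma$, to the local space of leaves of $W$.

Choose $u$ constant along this direction, $v$ such that the area form is $\pm du\wedge dv$, and $y^i$ constant along $\partial_v$. The metric takes the form (2.7) with $h_v=0$. The second null vector of $V$ is $\partial_u+\frac12H\partial_v+\xi$, and the expansion along it is $\operatorname{tr}K$.

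Write $\gamma N=\Phi\,du^2$. The remaining component of the Bianchi identity is
$$\operatorname{tr}K=\Phi_v.\tag{5.4}$$
There are two cases, according as $\partial_v$ is $k$ or $l$. When $\phi$ is constant we may name the vectors so that the first case holds.

### 5.2 The case $\partial_v=k$

Here $\phi_v=0$ and $\xi_v=-\nabla\phi$. A $u$-dependent change of $y$ gives $\xi=-v\nabla\phi$. Setting $v=\rho w$ and $H^\sigma=H+\sigma\Phi$, we find
$$g_z=\rho^2(-2\,du\,dw+F\,du^2)+h,\qquad F=|\nabla\phi|^2w^2-\frac{2w\phi_u}{\rho}+\frac{H^\sigma}{\rho}.$$
We insert this into (A.5)–(A.8), with $U=\rho$.

The $ij$ equation gives $\operatorname{Ric}[h]=sh$ and $\nabla_i\nabla_j\phi=0$. In particular $s\nabla\phi=0$, and $K=\frac12\partial_uh$.

The $uw$ equation gives $H_{vv}=1+2s\phi$ and $\Phi_{vv}=0$.

The coefficient of $\sigma\rho^0w^0$ in the $uu$ equation gives $\Phi_v\operatorname{tr}K=0$. Together with (5.4), this yields $\operatorname{tr}K=\Phi_v=0$.

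The right side of the $ui$ equation is $-\frac12w\nabla_i\phi$, and the equation reduces to $2\operatorname{div}K=\nabla H_v$. We have obtained (2.8).

It remains to impose the $uu$ equation, which is
$$-\operatorname{tr}K^2-\tfrac12\rho\,\Delta|_w(\rho F)=\tfrac12(1+2s\phi-2s\rho)\Phi-\tfrac12\rho|\nabla\phi|^2w^2 .$$
Differentiating $\Delta\phi=0$ in $u$ gives $\Delta\phi_u=\nabla H_v\cdot\nabla\phi$. Consequently $\Delta|_w(\rho F)=|\nabla\phi|^2w^2+\Delta|_vH^\sigma$, and the equation becomes
$$2\operatorname{tr}K^2+\rho\,\Delta(H+\sigma\Phi)+(1+2s\phi-2s\rho)\Phi=0,\qquad \sigma=\log(\rho/\phi),\tag{5.5}$$
with $\Delta$ taken at fixed $v$.

If $\nabla\phi=0$, the coefficients of $\rho\sigma$, $\rho$ and $1$ are the three conditions in (W1).

If $\nabla\phi\ne0$, the only negative power of $\rho$ is $-\Phi|\nabla\phi|^2/\rho$. Hence $\Phi=0$, and then $K=0$ and $\Delta H=0$. Since $s=0$, this is (W2).

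We have now used every component of (5.1), so these conditions are also sufficient.

### 5.3 The case $\partial_v=l$

Here $N=0$ and $\operatorname{tr}K=0$. Equation (5.2) is $\xi_v=\nabla\phi$, and $k(\phi)=0$ is the transport equation in (W3). Also $\Delta\phi=\partial_v\operatorname{tr}K=0$.

Fix $v_0$, and choose $y$ so that $\xi=0$ on $v=v_0$. Put $\Psi=\int_{v_0}^v\phi\,dv$ and $w=\Psi-\tau v/B$. Then $\xi=\nabla\Psi$ and
$$g_z=-2\,du\,dw+F\,du^2+h,\qquad F=2\Psi_u+\rho H+|\nabla\Psi|^2 .$$
The transport equation gives $F_w=H_v$, and so $F_{ww}=H_{vv}/\rho$.

On $v=v_0$ the coordinate $w$ is constant, $F=\rho H$ and $K=\frac12\partial_uh$. There (A.5)–(A.8), with $U=1$, turn (5.1) into $\operatorname{Ric}[h]=sh$, the conditions (2.8), and
$$\operatorname{tr}K^2+\nabla\phi\cdot\nabla H+\tfrac12\rho\,\Delta H=0 .$$
Since $v_0$ and $\rho$ are arbitrary, this is equivalent to (W3). The proof for class (W) is complete.

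## 6 The Kasner sectors

We now assume that the multiplicities are $(2,1,1)$ or $(1,1,1,1)$. Then $a$, $b$ and the exponents are constant, and $z$ is constant on space-time. Until Section 6.4 we use the $\sigma^0$ part of (2.5), which amounts to omitting $N$ from $g_z$.

### 6.1 Selection of the exponents

Take an orthonormal frame adapted to the generalised eigenspaces. Put $\theta_{mi}=-c_{mi}{}^i$, with no sum, and $\theta_m=\sum_i\theta_{mi}$.

We call $c_{ij}{}^m$ *transverse* if its three indices are distinct. We attach to it the vector $\alpha=\delta_i+\delta_j-\delta_m\in\mathbb R^4$, the *weight* $\alpha\cdot p$, and the function $w_\alpha=\epsilon_i\epsilon_j\epsilon_m(c_{ij}{}^m)^2$. Formula (A.1) gives
$$R^i{}_i[g_z]=\sum_m\epsilon_mz^{-p_m}U_{mi}-\frac12\sum_\alpha w_\alpha\alpha_i\,z^{-\alpha\cdot p},\tag{6.1}$$
where
$$U_{mi}=-(e_m+\theta_m)\theta_{mi}\quad(i\ne m),\qquad U_{mm}=-e_m\theta_m-\sum_i\theta_{mi}^2-\sum_{i<j}c_{mi}{}^jc_{mj}{}^i,$$
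and the last sum runs over $i,j\neq m$.

We claim that $a\ne0$ forces one exponent to equal $1$. Otherwise, the coefficient of $z^{-1}$ expresses $p$ as $\sum x_\alpha\alpha$, summed over vectors of weight one. In type II, the contribution of $N$ is removed by averaging over the exchange of the two indices of its plane.

Summing components gives $\sum x_\alpha=2$. So the vectors $\beta=2\alpha-p$ obey the non-trivial relation $\sum x_\alpha\beta=0$. They lie in the two-plane orthogonal to $p$ and $(1,1,1,1)$, and
$$\tfrac12|\beta|^2=5,\qquad \tfrac12\beta\cdot\beta'\in\{3,-1,-3,-5\}\quad(\beta\neq\beta').$$
If there are at most two such vectors, the relation makes them opposite. If there are at least three, any three have vanishing Gram determinant:
$$125+2n_1n_2n_3-5(n_1^2+n_2^2+n_3^2)=0,$$
where the $n_i$ are the halved inner products. Then $5$ divides some $n_i$, and again two vectors are opposite. But $\beta=-\beta'$ means $p=\alpha+\alpha'$ with $\alpha\cdot\alpha'=-2$, which is a permutation of $(1,1,0,0)$. This is excluded, and the claim follows.

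In the same way, $b\neq0$ forces one exponent to vanish. Exponents $1$ and $0$ cannot both occur, by the trace relations. After relabelling we therefore have
$$b=0,\qquad a=R\ne0,\qquad p_0=1,\qquad \sum_{i=1}^3p_i=\sum_{i=1}^3p_i^2=1,\qquad p_i\in[-\tfrac13,1)\setminus\{0\}.\tag{6.2}$$
Set $\kappa=-\epsilon_0a/2$ and $\theta=\theta_0$.

A transverse function with upper index $m$ and absent index $n$ has weight $2-2p_m-p_n$. This is less than $1$ for $m=0$, and greater than $1$ when $p_m<0$. For distinct exponents, at most three transverse functions can therefore share a weight. For $p=(1,-\frac13,\frac23,\frac23)$ the weights are
$$m=0:\ \tfrac13,-\tfrac23,-\tfrac23;\qquad m=1:\ \tfrac53,2,2;\qquad m=2,3:\ -\tfrac13,0,1,\tag{6.3}$$
and at most two share a weight.

Any three distinct vectors $\alpha$ are linearly independent, since they lie on a sphere in the hyperplane $\sum\alpha_i=1$. By (6.1), **a transverse function vanishes unless its weight is one of the exponents.**

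### 6.2 Distinct exponents

Using (6.2), a weight equals an exponent in only two situations, with $i,j,m\in\{1,2,3\}$:

1. $c=c_{ij}{}^m$, of weight $p_m$, when $p_m=\frac13$ and $\{p_i,p_j\}=\{(1\pm\sqrt3)/3\}$.
2. $c=c_{0j}{}^m$, of weight $p_m$, when $p_j=2p_m-1$. This means $(p_m,p_j,p_i)=(4\pm\sqrt2,\,1\pm2\sqrt2,\,2\mp3\sqrt2)/7$.

Thus at most one transverse function $c$ survives.

The coefficient of $z^{-1}$ in (6.1) gives $(e_0+\theta)\theta_{0i}=\kappa p_i$ and $e_0\theta+\sum\theta_{0i}^2=\kappa$. Hence $\sum\theta_{0i}^2=\theta^2$. The Bianchi identity is
$$\sum_i(p_i-p_m)\theta_{mi}=0,\tag{6.4}$$
and for $m=0$ it says $\sum p_i\theta_{0i}=\theta$. Equality in the Cauchy–Schwarz inequality yields
$$\theta_{0i}=p_i\theta,\qquad e_0\theta=\kappa-\theta^2.\tag{6.5}$$
In particular $\theta\neq0$ on a dense set. Put $D=-\theta^{-1}e_0$.

Consider any $m\neq0$ for which $[e_0,e_m]$ has no transverse part, and let $i,j$ be the other non-zero indices. Write $\chi=\theta_{m0}$ and $\eta_i=\theta_{mi}+p_i\chi$. The $z^0$ part of $\operatorname{Ric}(e_0,e_m)=0$, and the $e_i$-component of the Jacobi identity for $e_0,e_m,e_i$, are
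$$\sum_{n=i,j}\big[e_m\theta_{0n}+\theta_{mn}(\theta_{0n}-\theta_{0m})\big]=0,\qquad e_0\theta_{mi}-e_m\theta_{0i}=\chi\theta_{0i}-\theta_{0m}\theta_{mi}.$$
With (6.4) and (6.5), they give
$$e_m\theta=\theta\chi,\qquad D\chi=(2+p_m)\chi,\qquad D\eta_i=p_m\eta_i,\qquad (p_i-p_m)\eta_i+(p_j-p_m)\eta_j=0.\tag{6.6}$$

Next take the coefficient of $z^{-p_m}$ in $R^m{}_m-\sum_{n\neq m}R^n{}_n$. It gives
$$-(1-p_m^2)\chi^2+\chi\big[(1-p_j)\eta_i+(1-p_i)\eta_j\big]+\eta_i\eta_j=-\tfrac34\epsilon_mw,\tag{6.7}$$
where $w=\pm c^2$ if $c$ has weight $p_m$, and $w=0$ otherwise. The three terms on the left are eigenfunctions of $D$, with distinct eigenvalues $4+2p_m$, $2+2p_m$ and $2p_m$. If $w=0$, each vanishes, and (6.6) gives $\theta_{mn}=0$ for all $n$.

We now eliminate $c$. In situation 2, the coefficient of $z^{p_m-1}$ in $\operatorname{Ric}(e_j,e_m)$ gives $(e_0+2\theta_{0m}+\theta_{0i})c=0$, that is, $Dc=(2-p_m)c$. The eigenvalue $4-2p_m$ of $w$ differs from the three above, so $c=0$.

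In situation 1, the previous paragraphs give $\theta_{in}=\theta_{jn}=0$. The Jacobi identity for $e_0,e_i,e_j$ gives $Dc=p_mc$. Then (6.6) and (6.7) give
$$\chi=0,\qquad \eta_i=\eta_j=\eta,\qquad \eta^2=-\tfrac34\epsilon_mw .$$
The coefficient of $z^{-p_m}$ in $R^i{}_i$ now gives $e_m\eta=-\frac43\eta^2$, while the Jacobi identity for $e_i,e_j,e_m$ gives $e_mc=-2\eta c$. Since $\eta^2$ is a constant multiple of $c^2$, both vanish.

The brackets have reduced to $[e_0,e_i]=-p_i\theta e_i$ and $[e_i,e_j]=0$, with $e_i\theta=0$. Writing $e_0=\partial_x$ and $\theta=f'/f$, we obtain (2.9). Conversely, (6.1) gives $\mathbf R[g_z]=-\epsilon_0\kappa\,\mathbf p/z$ for every metric (2.9), which is (2.5).

### 6.3 A repeated exponent

Let $p=(1,-\frac13,\frac23,\frac23)$, and let $V$ be the plane with exponent $\frac23$. By (6.3), only $c_{0a}{}^b$ and $c_{1a}{}^b$, with $a,b\in\{2,3\}$, can survive among the transverse functions. The distributions $\langle e_0,e_1\rangle$, $V\oplus e_0$ and $V\oplus e_1$ are thus integrable, and
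$$g=\epsilon_0X^2dx^2+\epsilon_1Y^2dy^2+G,$$
with $G$ a metric on $V$. All coefficients may depend on all four coordinates.

Let $S_n$ be the traceless part of $\frac12G^{-1}e_nG$, for $n=0,1$. In type II the geodesic property of $k$ gives $\operatorname{tr}(NS_n)=0$. The argument leading to (6.5) now gives
$$e_0\log Y=-\tfrac13\theta,\qquad e_0\log\sqrt{|G|}=\tfrac43\theta,\qquad \operatorname{tr}S_0^2=0,\qquad e_0\theta=\kappa-\theta^2.$$

*Dependence on $y$.* Put $\chi=e_1\log X$ and $\nu=\frac34\operatorname{tr}(S_0S_1)-2\theta\chi$. The Bianchi identity gives $e_1\log\sqrt{|G|}=-\frac43\chi$, and the coefficient of $z^{1/3}$ in (6.1) gives
$$e_1\chi=\tfrac13\chi^2,\qquad \operatorname{tr}S_1^2=-\tfrac{16}9\chi^2 .$$
The equation $\operatorname{Ric}(e_0,e_1)=0$, and the commutator $[e_0,e_1]=\frac13\theta e_1+\chi e_0$ applied to $\log|G|$, give
$$e_1\theta=-\theta\chi-\nu,\qquad e_0\chi=\tfrac13\theta\chi+\nu .$$
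Applying the same commutator to $\theta$, $\chi$ and $\nu$ in turn, we find
$$e_0\nu=-\tfrac83\theta\nu-2\kappa\chi,\qquad e_1\nu=0,\qquad \nu^2=\kappa\chi^2 .$$
The $e_1$-derivative of the last equation gives $\chi=0$, and hence $\nu=0$.

It follows that $X$, $\theta$ and $\det G$ are independent of $y$, and that $S_0,S_1,N$ are mutually trace-orthogonal and nilpotent. If $V$ is spacelike they vanish. If $V$ is timelike they are multiples of $k\otimes k$ for a single null direction $k$, which is then independent of $x$ and $y$.

*Dependence along $k$.* Choose coordinates on $V$ with $k=\partial_v$ and $G_{uv}=-e^\psi$. For spacelike $V$, use complex null coordinates. Put $Z=\partial_v\log X$. The Bianchi identity, the Codazzi equation $\operatorname{Ric}(e_0,k)=0$ and the equation $\operatorname{Ric}(k,k)=0$ give, respectively,
$$\partial_v\log Y=\tfrac13Z,\qquad \theta_v=\theta Z,\qquad Z_v+\tfrac56Z^2=\psi_vZ .$$
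Applying $[e_0,\partial_v]=Ze_0$ to $\log Y$ and to $\psi$ gives $e_0Z=-2\theta Z$ and $e_0\psi_v=\frac83\theta Z$.

If $Z\ne0$, then $\psi_v=Z_v/Z+\frac56Z$. The $e_0$-derivative of this is $\frac83\theta Z=-(4+\frac53)\theta Z$, a contradiction. So $X$, $Y$ and $\theta$ are independent of $v$.

For spacelike $V$ they are therefore constant along $V$. The coefficient of $z^{-2/3}$ in (6.1) says that $G$ is flat, and we recover (2.9).

### 6.4 Waves on the degenerate Kasner sector

For timelike $V$, a redefinition of $v$ gives $G=U^2(-2\,du\,dv+H\,du^2)$ with $U=U(u,x)$. Write $gN=U^2\Phi\,du^2$, and restore $N$ in $g_z$. This metric has the form (A.4), with $U$ replaced by $z^{1/3}U$, with $F=H+\sigma\Phi$, and with $h=zX^2dx^2+z^{-1/3}Y^2dy^2$.

Equation (A.6) gives $F_{vv}=0$. The $z^0$ part of (A.8) is
$$-\vartheta_u+\big(2\partial_u\log U+\tfrac12F_v\big)\vartheta-\operatorname{tr}K^2=0,\qquad \vartheta=\partial_u\log(XY).\tag{6.8}$$

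Suppose that $\vartheta\ne0$. The coefficient of $\sigma$ gives $\Phi_v=0$, so $\operatorname{div}N=0$. The Bianchi identity then says that $X/Y^3$ is independent of $u$. Recall also that $YU^{1/2}$ is independent of $x$.

After reparametrising $x$ and $y$, and rescaling $v$ by a function of $u$, we thus have
$$X=Q^{-1/2},\qquad Y=Q^{-1/6},\qquad U=Q^{1/3},\qquad Q=Q(u,x),\qquad Q_u\neq0.$$
The equation for $\theta$ becomes $Q_{xx}=2\kappa$. Equations (6.8) and (A.7) read
$$\frac{H_v}2=\frac{Q_{uu}}{Q_u}-\frac{25}{12}\frac{Q_u}{Q},\qquad \partial_x\frac{H_v}{2}=-\frac{Q_{ux}}{6Q}.$$
Eliminating $H_v$ gives an identity between rational functions of $x$.

If $Q$ has simple zeros, the residues force $Q_{ux}=0$. The identity then says that $Q_u/Q$ is independent of $x$, which is impossible. If $Q=\kappa(x-x_0(u))^2$, it says $-\frac{19}6x_0'=\frac13x_0'$, contradicting $Q_u\ne0$.

Hence $\vartheta=0$, and (6.8) gives $K=0$. We may now normalise $X=1$, $Y=f^{-1/3}$ and $U=f^{2/3}$, with $f''=\kappa f$. By (A.7), $H_v$ depends only on $u$, and it is removed by a change of $u$ and $v$.

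The only equation left is (A.8):
$$z^{-1}L(H+\sigma\Phi)+z^{1/3}f^{2/3}(H+\sigma\Phi)_{yy}=-a\,z^{-1}\Phi .$$
It is equivalent to $\Phi=-LH/a$ and $H_{yy}=L^2H=0$. This proves that (2.10) is necessary and sufficient, and completes the classification.

## 7 Examples and obstructions

### 7.1 Four-dimensional examples

*Einstein–Maxwell theory.* A non-null Maxwell field, with any cosmological constant, has constant $R$ and a type I stress tensor with two double eigenvalues. It can be exact only in class (W), with constant $\phi$ and $\Phi=0$. Then $K=0$, and after a change of $u$ and $v$,
$$\boxed{g=-2\,du\,dv+\big(rv^2+H_0(u,y)\big)du^2+h,\qquad \Delta H_0=0,}\tag{7.1}$$
where $r$ is constant and $h$ is a fixed metric of constant curvature $s$. Conversely, (7.1) is exact.

For vanishing cosmological constant, $r=-s<0$. These are the Bertotti–Robinson universe and the known gravitational waves on it [11]. The Maxwell-to-Born–Infeld trajectory of Ref. [5] therefore extends to these waves and to no other non-null solution. In particular, the charged Kerr–Newman and Melvin geometries are obstructed.

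*Anisotropic cosmologies.* Class (K) contains
$$g(\tau)=-(1+2\omega^2\tau)\,dt^2+\sum_i\big[(1+2\omega^2\tau)\sin^2\omega t\big]^{p_i}dy_i^2 .$$
The seed has zero energy density and pressures $\omega^2(1-p_i)>0$. The members of (2.9) with exponential $f$ are homogeneous. Related homogeneous solutions of quadratic curvature equations appear in Ref. [12].

*Non-constant scalar curvature.* The exception in the rigidity statement does occur. Class (W2) contains
$$g=x\big(-2\,du\,dv+\tfrac12v^2du^2\big)+(dx+v\,du)^2+dy^2,\qquad R=1/x .$$
For (W3), take $h=(dx^2+dy^2)/y^2$ and
$$H=ye^v,\qquad \phi=\tfrac12(1-H),\qquad \xi=-\tfrac12\nabla H .$$
Then $K=-\frac12\nabla\nabla H$, $|\nabla H|^2=H^2$ and $|\nabla\nabla H|^2=2H^2$. The conditions follow directly, with $s=-1$.

### 7.2 An obstruction in higher dimensions

Let $d>4$, with no restriction on the algebraic type, and suppose that $\mathcal O_0\ne0$ near a point. Then $J$ is quadratic and $\mu$ is holomorphic at $\tau=\infty$.

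By (2.2), $\tau^{-4/d}g(\tau)$ is a non-degenerate complex metric, holomorphic in $1/\tau$. Hence $\tau^{4/d}R[g(\tau)]$ is holomorphic at infinity. Exactness, however, requires $R[g(\tau)]=-\dot J/J\sim-2/\tau$. This is impossible, since $4/d$ is not an integer. Every exact seed in $d>4$ therefore obeys
$$\boxed{R_{ab}R^{ab}=\tfrac12R^2.}\tag{7.2}$$

### 7.3 Perfect fluids

Consider a perfect fluid whose energy density and pressure do not sum to zero. Its Ricci eigenvalues have multiplicities $(1,n)$, with $n=d-1$. For $d=4$ it is never exact, by Section 3.1.

For $d>4$, (7.2) gives $R\neq0$ and
$$g(\tau)=g\,J^{\mathbf p},\qquad J=1-R\tau,\qquad \mathbf p=2\mathbf R/R .$$
The exponents $(p_0,q,\dots,q)$ satisfy $p_0+nq=p_0^2+nq^2=2$. The argument for (3.3) applies, so one of $q$, $2q-p_0$ and $p_0$ is an integer.

- An integer $q$ would have to vanish, which is incompatible with the trace relations.
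- If $2q-p_0=j-2$ with $j$ an integer, then $n(n+1)j^2-4n(n+2)j+2(n+2)^2=0$. For $n\ge3$ the left side is positive when $j\le0$ or $j\ge4$. For $j=1,2,3$ it equals $8+n-n^2$, $8-4n-2n^2$ and $8-7n-n^2$, none of which vanishes for an integer $n\geq3$.
- If $p_0=1$, $0$ or $-1$, then $n=1$, $2$ or $9$, respectively.

Thus $d=10$ and $\mathbf p=(-1,\frac13,\dots,\frac13)$. The pressure is then $-\frac13$ times the energy density.

This possibility is realised. The metric $-dt^2+t^{2/3}d\mathbf x_9^2$ has $\mathbf R=2\mathbf p/t^2$ and $R=4/t^2$. Its characteristic is
$$\boxed{g(\tau)=-\frac{t^2\,dt^2}{t^2-4\tau}+(t^2-4\tau)^{1/3}d\mathbf x_9^2 .}\tag{7.3}$$
In the coordinate $\sqrt{t^2-4\tau}$ this is the seed again. So $\mathbf R[g(\tau)]=2\mathbf p/(t^2-4\tau)=\mathbf P(\tau)$, and the flow is exact. The seed is the string-frame metric of the isotropic dilaton cosmology of Ref. [13].

## 8 Discussion and conclusions

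For four-dimensional matter obeying the null energy condition, we have replaced the infinite compatibility hierarchy of Ref. [5] by a necessary and sufficient local description of its solutions. The corresponding Ricci flows are given in closed form, so no existence or uniqueness assumption is needed for the evolution in $\tau$.

The exact sectors contain arbitrary functions, but their Ricci spectrum is rigid. It is constant outside class (W), and the only admissible ratios of three or four distinct eigenvalues are fixed by Kasner exponents. In higher dimensions, exactness requires (7.2), and perfect fluids select $d=10$.

Some limitations should be stated. Classes (E), (N), (W1) and (W3) are specified by reduced field equations, which we have not integrated in general. We treat the stress tensor as the datum $-\mathbf G$, and do not construct a matter action for every class. We have not studied how different classes may join outside the open dense set. Types III and IV in four dimensions, and a full classification for $d>4$, remain open.

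## A Curvature formulae

### A.1 Frames and Kerr–Schild deformations

Consider a frame with constant inner products. Put $c_{ijm}=g([e_i,e_j],e_m)$ and $c_m=c_{mn}{}^n$. Polarising the identity
$$\operatorname{Ric}(X,X)=\operatorname{div}\nabla_XX-X(\operatorname{div}X)-\nabla_aX^b\nabla_bX^a$$
gives
$$R_{ij}=(e^m-c^m)c_{m(ij)}+e_{(i}c_{j)}-c_{i(mn)}c_j{}^{(mn)}+\tfrac14c_{mni}c^{mn}{}_j.\tag{A.1}$$

Let $\tilde g=g+q$, with $q=F\,k\otimes k$ and $k$ null. The same identity gives
$$\widetilde{\operatorname{Ric}}(k,k)=\operatorname{Ric}(k,k)-F|\nabla_kk|^2.\tag{A.2}$$
If $k$ is geodesic, the mixed Ricci tensor is exactly linear in $q$ [14]:
$$\tilde R^a{}_b=R^a{}_b-q^{ac}R_{cb}+\tfrac12\nabla_c\big(\nabla^aq^c{}_b+\nabla_bq^{ac}-\nabla^cq^a{}_b\big).\tag{A.3}$$

### A.2 Leading singularities

For (3.5), put $\ell=\hat l(\log A)$. The leading terms are
$$[\hat l,\hat e_j]\simeq-\tfrac12p_j\ell\,\hat e_j,\qquad [\hat l,\hat k]\simeq-\tfrac12p_*\ell\,\hat k,\qquad \hat l(\ell)\simeq-(1+\tfrac12p_*)\ell^2 .$$
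Using the trace relations, the four terms of (A.1) contribute $\ell^2$ times
$$-\tfrac12p_*^2,\qquad 1-\tfrac14p_*^2,\qquad -\tfrac12(1-p_*^2)-\tfrac18p_*^2,\qquad -\tfrac18p_*^2 .$$
The last term also contributes $\frac12\hat c_{23l}^{\,2}$. The sum is (3.5).

For (5.3), use the frame $\rho^{-1/2}k$, $\rho^{-1/2}(l-\frac12\sigma Nl)$, $e_i$, and put $\phi_i=e_i\phi$. The relevant leading structure functions are
$$c_{lkl}\simeq\frac{l(\phi)}{2\rho^{3/2}},\qquad c_{kli}=\frac{\zeta_i}{\rho},\qquad c_{i(kl)}=\frac{\phi_i}{2\rho},$$
and $c_{ikl}$, $c_{ilk}$ agree to leading order. The four terms of (A.1) contribute $\rho^{-5/2}l(\phi)$ times
$$\tfrac14\zeta_i-\tfrac18\phi_i,\qquad \tfrac78\phi_i,\qquad -\tfrac14\phi_i,\qquad \tfrac14\zeta_i .$$
The sum is (5.3).

### A.3 Block-diagonal metrics

Let $g=G_{ab}dx^adx^b+h_{ij}dy^idy^j$. Put $K_i=\frac12G^{-1}\partial_iG$ and $K_a=\frac12h^{-1}\partial_ah$, with traces $\vartheta_i$ and $\vartheta_a$. Then
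$$R^a{}_b=R^a{}_b[G]-\nabla^a\vartheta_b-\operatorname{tr}(K^aK_b)-(\nabla^i+\vartheta^i)(K_i)^a{}_b,$$
$$R_{ai}=(\nabla_b+\vartheta_b)(K_i)^b{}_a-\partial_a\vartheta_i+(\nabla_j+\vartheta_j)(K_a)^j{}_i-\partial_i\vartheta_a-2(K_j)^b{}_a(K_b)^j{}_i .$$
The formula for $R^i{}_j$ follows by exchanging the blocks. Each covariant derivative acts only on the indices of its own block.

Now specialise to
$$g=U(u,y)^2\big(-2\,du\,dw+F(u,w,y)\,du^2\big)+h(u,y).\tag{A.4}$$
With $\lambda=\log U$, $K=\frac12\partial_uh$ and $\vartheta=\operatorname{tr}K$, one has $R_{ww}=R_{wi}=0$ and
$$R_{ij}=R_{ij}[h]-2U^{-1}\nabla_i\nabla_jU,\tag{A.5}$$
$$R^u{}_u=R^w{}_w=\tfrac12U^{-2}F_{ww}-\Delta\lambda-2|\nabla\lambda|^2,\tag{A.6}$$
$$R_{ui}=-\tfrac12F_{wi}-\lambda_{ui}+\vartheta\lambda_i+(\operatorname{div}K-\nabla\vartheta)_i,\tag{A.7}$$
$$R_{uu}-U^2F\,R^u{}_u=-\vartheta_u+\big(2\lambda_u+\tfrac12F_w\big)\vartheta-\operatorname{tr}K^2-\tfrac12\operatorname{div}(U^2\nabla F).\tag{A.8}$$
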